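\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CCS}{\mathrm{CCS}}
\newcommand{\EFS}{\mathrm{EFS}}
\newcommand{\pEFS}{\mathrm{EFS}^{\Delta}}
\newcommand{\PROP}{\mathrm{PROP}}
\DeclareMathOperator{\tr}{tr}

\title{Approximating the Envy-free Share by Averaging Two Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Munagala, Shen and Zhang introduced the cake-cutting and envy-free shares for $n$ agents with linear utilities over $m$ divisible items. Their main theorem states that all agents can simultaneously receive an $\Omega(1/\sqrt{n})$ fraction of these shares. Its proof uses strong duality, a reduction to binary utilities, and dual fitting for an exponentially large linear program. We give a proof of a few lines that needs none of these. We write down two allocations, take their average, and apply the AM--GM inequality once. The resulting approximation factor is $\sqrt{n}$, which is optimal for the envy-free share whenever $n$ is a perfect square. The same calculation handles the shares defined under partial information. Together with a standard rank bound, it also improves the $O(m^{2/3})$ approximation for the cake-cutting share to the optimal $O(\sqrt{m})$.
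\end{abstract}

\section{Introduction}
When $m$ divisible items are shared among $n$ agents with linear utilities, the oldest benchmark for fairness is the {\em proportional share} of \citet{Steinhaus}: each agent is owed a $1/n$ fraction of its value for all the items. An equal split meets this benchmark. However, the benchmark takes no account of competition. An agent is owed the same amount whether everybody or nobody else wants the items it likes.

\subsection{Cake-cutting and Envy-free Shares}
\citet{BMSZ} proposed shares that respond to competition. An agent $i$, who knows all the utility functions, divides the items into $n$ bundles and keeps one. Its {\em cake-cutting share} ($\CCS$) is the most it can keep if every other agent must rank the kept bundle weakly last. For the larger {\em envy-free share} ($\EFS$), agent $i$ also decides who receives each remaining bundle, and needs only that nobody envies $i$. In a third notion, $\pEFS$, agent $i$ is ignorant of the utilities of roughly a $1/\Delta$ fraction of the agents, and must give each of them a copy of its own bundle.

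\subsection{Approximating the Shares}
Each agent justifies its share by a different division, so there may be no allocation that honors all the shares. For a given notion of share, let $\alpha(n,m)$ be the least $\alpha$ such that every instance with $n$ agents and $m$ items has an allocation giving each agent at least $1/\alpha$ times its share. We write $\alpha(n,\cdot)$ and $\alpha(\cdot,m)$ for the supremum over the omitted parameter. The equal split shows $\alpha(n,\cdot) \le n$. The main theorem of \citet{BMSZ} improves this to $O(\sqrt{n})$, and they show that this order is tight.

\subsection{Our Results}
Our main contribution is a short, constructive proof of their theorem, in the following sharper form.

\begin{theorem}[Proved in Section~\ref{sec:upper}]
\label{thm:upper}
Every instance with $n$ agents has an allocation in which each agent $j$ has utility at least $\EFS_j/\sqrt{n}$. Thus $\alpha(n,\cdot) \le \sqrt{n}$ for both $\EFS$ and $\CCS$.
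\end{theorem}

The original proof gives the factor $2\sqrt{n}+1$. The remaining results of this paper are not needed for Theorem~\ref{thm:upper}. For completeness, we first reprove the matching lower bound, using a variant of the instances of \citet{BMSZ}.

\begin{theorem}[Proved in Section~\ref{sec:lower}]
\label{thm:lower}
For $\CCS$, and therefore for $\EFS$, we have $\alpha(n,\cdot) \ge \sqrt{n}/2$ for all $n \ge 2$.
\end{theorem}

In terms of the number of items, \citet{BMSZ} placed the approximation factor of $\CCS$ between $\Omega(\sqrt{m})$ and $O(m^{2/3})$. We close this gap.

\begin{theorem}[Proved in Section~\ref{sec:items}]
\label{thm:items}
For $\CCS$, we have $\alpha(\cdot,m) \le 2\sqrt{2m}$. Hence $\alpha(\cdot,m) = \Theta(\sqrt{m})$.
\end{theorem}

Finally, we recover their $\Theta(\sqrt{\Delta})$ bound for $\pEFS$, and determine the factor up to an additive $1$.

\begin{theorem}[Proved in Section~\ref{sec:partial}]
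\label{thm:partial}
Let $n \ge 2$, $1 \le \Delta \le n$, and $Z = 1 + \lfloor \frac{n-1}{\Delta} \rfloor$. For $\pEFS$,
\[ \sqrt{n/Z} - 1 < \alpha(n,\cdot) \le \sqrt{n/Z}, \]
and $\alpha(n,\cdot) = \Theta(\sqrt{\Delta})$. Both bounds hold for every choice of the sets of unknown agents. For $\EFS$, which is the case $Z=1$, we have $\lfloor \sqrt{n} \rfloor \le \alpha(n,\cdot) \le \sqrt{n}$.
\end{theorem}

\paragraph{Techniques.} Let each agent {\em claim} the bundle it keeps in its own best division, and let $d(k)$ be the total claim on item $k$. There are two obvious ways to settle the claims. One is to adopt the division of a random agent. Since nobody envies the divider, every agent then does at least as well as with $d(k)/n$ of each item $k$. The other is to split each item in proportion to the claims on it, which gives every agent $1/d(k)$ times its claim. The first guarantee grows with $d(k)$, the second shrinks with $d(k)$, and their product does not depend on $d(k)$. The AM--GM inequality therefore bounds their average.

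\subsection{Related Work}
\paragraph{The Original Proof.} The closest work is \citet{BMSZ}, and we know of no other proof of their theorem. They proceed in three steps. Strong duality reduces the theorem to a comparison between the sum of the shares and the optimal social welfare. Rounding and splitting the items then reduces this comparison to binary utilities. Lastly, the worst binary instance is described by a linear program with variables for every subset of agents, for which they exhibit a dual solution. That solution balances popular against unpopular items, much as our two allocations do. We use none of these steps and none of their lemmas. Our lower bound instances do come from their paper, with small changes noted where they are used.

\paragraph{Standard Tools.} Both of our allocations are classical rules, namely random dictatorship~\citep{Gibbard} and the proportional rule for rationing (see \citealp{Moulin}). The rank bound in Section~\ref{sec:items} is a well-known fact about matrices close to the identity (see \citealp{CPR,Alon}), and we include its short proof. What we add is the observation that these tools suffice.

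\section{Preliminaries}
We use the model of \citet{BMSZ}. Agent $i \in [n]$ has value $v_{ik} \ge 0$ for item $k \in [m]$, and $u_i(x) = \sum_k v_{ik} \cdot x(k)$ for any vector $x \in \mathbb{R}^m_{\ge 0}$. An {\em allocation} is a tuple $A = (A_1,\dots,A_n)$ of such vectors, called bundles, with $\sum_j A_j(k) \le 1$ for every item $k$. An average of allocations is again an allocation. The proportional share is $\PROP_i = \frac1n \sum_k v_{ik}$.

\begin{definition}[Envy-free Share]
A {\em proposal} of agent $i$ is an allocation $A$ with $u_j(A_j) \ge u_j(A_i)$ for all $j \in [n]$. (For $j=i$ this holds trivially.) The share $\EFS_i$ is the maximum of $u_i(A_i)$ over the proposals of $i$.
\end{definition}

\begin{definition}[Cake-cutting Share]
The share $\CCS_i$ is the maximum of $u_i(A_i)$ over allocations $A$ with $u_j(A_{j'}) \ge u_j(A_i)$ for all $j,j' \ne i$.
\end{definition}

The maxima exist because the feasible sets are compact and contain the equal split. Taking $j'=j$ shows that an allocation feasible for $\CCS_i$ is a proposal of $i$, so $\CCS_i \le \EFS_i$.

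\section{Upper Bound: Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}
For each agent $i$, fix a proposal $A^i$ attaining $\EFS_i$. Let $x_i = A^i_i$ be the bundle that $i$ keeps, and let $d = \sum_i x_i$.

\paragraph{Step 1: Two Allocations.} Define
\[
R_j = \frac1n \sum_{i} A^i_j \qquad \text{and} \qquad S_j(k) = \frac{x_j(k)}{d(k)},
\]
with $S_j(k) = 0$ if $d(k)=0$. Then $R$ is an allocation because it is an average of allocations, and $S$ is an allocation because $\sum_j S_j(k) \le 1$. Since agent $j$ does not envy $i$ in $A^i$,
\[
u_j(R_j) = \frac1n \sum_i u_j(A^i_j) \ \ge\ \frac1n \sum_i u_j(x_i) = \sum_k v_{jk} \cdot \frac{d(k)}{n}.
\]

\paragraph{Step 2: Averaging.} Output $Y = (R+S)/2$. By the AM--GM inequality and $d(k) \cdot S_j(k) = x_j(k)$,
\begin{equation}
\label{eq:main}
u_j(Y_j) \ \ge\ \sum_k v_{jk} \cdot \frac12 \left( \frac{d(k)}{n} + S_j(k) \right) \ \ge\ \frac{1}{\sqrt{n}} \sum_k v_{jk} \sqrt{x_j(k)}.
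\end{equation}
As $0 \le x_j(k) \le 1$, the right-hand side is at least $u_j(x_j)/\sqrt{n} = \EFS_j/\sqrt{n}$. This proves Theorem~\ref{thm:upper}. \qed

\section{Lower Bound: Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
As in \citet{BMSZ}, we take a set system with small pairwise intersections and add a resource that everybody values. Suppose there are $t$ items with values in $\{0,1\}$, such that each agent likes (has value $1$ for) exactly $a$ items, and any two agents like at most $b$ items in common. Add one more item, worth $(n-1)b$ to every agent.

Agent $i$ can keep the $a$ items it likes and split the extra item equally among the other $n-1$ bundles. Every other agent values the kept bundle at most $b$ and each other bundle at $b$, so $\CCS_i \ge a$. On the other hand, the utilities in any allocation sum to at most $t+(n-1)b$. Considering the agent with the least utility, we get
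\begin{equation}
\label{eq:lower}
\alpha(n,t+1) \ \ge\ \frac{na}{t+(n-1)b}.
\end{equation}
Now take one item for each $\ell$-element set of agents, liked by exactly the members of that set. Then
\begin{equation}
\label{eq:counts}
a = \binom{n-1}{\ell-1}, \qquad t = \frac{n}{\ell} \cdot a, \qquad b = \frac{\ell-1}{n-1} \cdot a,
\end{equation}
and any two agents like exactly $b$ items in common. For $\ell = \lceil \sqrt{n} \rceil$, the bound in Eq~(\ref{eq:lower}) equals $\frac{n}{n/\ell + \ell - 1} \ge \frac{\sqrt{n}}{2}$. \qed

\section{Dependence on the Number of Items: Proof of Theorem~\ref{thm:items}}
\label{sec:items}

\subsection{Upper Bound on $\alpha(\cdot,m)$}
Let $H = \{ i \mid \CCS_i > \sqrt{2m} \cdot \PROP_i \}$ and $h = |H|$. The equal split gives every agent outside $H$ at least $\CCS_i/\sqrt{2m}$, so we may assume that $H$ is non-empty. We show that $H$ is small, and then apply Theorem~\ref{thm:upper} to $H$ alone.

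\paragraph{Step 1: Few Agents Have Large Shares.}
\begin{lemma}
\label{lem:few}
We have $h \le 2m$.
\end{lemma}
\begin{proof}
For $i \in H$ we have $\CCS_i > 0$, and hence $\PROP_i > 0$. Let $x_i$ be the bundle that $i$ keeps in an allocation attaining $\CCS_i$. Every $j \ne i$ values $x_i$ least among the $n$ bundles, so $u_j(x_i) \le \PROP_j$. Define the $h \times h$ matrix
\[
M_{ij} = \frac{\PROP_i}{\CCS_i} \cdot \frac{u_j(x_i)}{\PROP_j}, \qquad i,j \in H.
\]
Its diagonal entries equal $1$, and its other entries lie in $[0, 1/\sqrt{2m}]$. Since $u_j(x_i) = \sum_k x_i(k) \cdot v_{jk}$, it is the product of an $h \times m$ matrix and an $m \times h$ matrix, and so has rank at most $m$. Let $P$ be the orthogonal projection onto its column space, so that $PM = M$ and $\|P\|_F^2 = \tr P \le m$. By the Cauchy--Schwarz inequality,
\[
h^2 = (\tr PM)^2 \le \|P\|_F^2 \cdot \|M\|_F^2 \le m \left( h + \frac{h^2}{2m} \right),
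\]
which rearranges to $h \le 2m$.
\end{proof}

\paragraph{Step 2: Allocation.} Delete the agents outside $H$. For $i \in H$, an allocation attaining $\CCS_i$, restricted to $H$, is a proposal of $i$ in this smaller instance. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:few}, some allocation therefore gives each $i \in H$ at least $\CCS_i/\sqrt{h} \ge \CCS_i/\sqrt{2m}$. Its average with the equal split gives every agent $i \in [n]$ at least $\CCS_i/(2\sqrt{2m})$.

\subsection{Lower Bound on $\alpha(\cdot,m)$}
This bound is due to \citet{BMSZ}, who use a projective plane and credit Noga Alon for suggesting the construction. We use an affine plane. For $m \ge 5$, let $q$ be the largest power of two with $q^2 < m$, so that $q \ge \sqrt{m}/2$. The items are the points of $\mathbb{F}_q^2$, the agents are the non-vertical lines, and each line likes its own points. Eq~(\ref{eq:lower}) applies with $n=t=q^2$, $a=q$ and $b=1$. After padding with worthless items, it gives $\alpha(\cdot,m) \ge q/2 \ge \sqrt{m}/4$. \qed

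\section{Shares under Partial Information: Proof of Theorem~\ref{thm:partial}}
\label{sec:partial}
Let $W_i \subseteq [n] \setminus \{i\}$ be a set of $Z-1$ agents whose utilities $i$ does not know. The share $\pEFS_i(W_i)$ is the maximum of $u_i(A_i)$ over proposals $A$ of $i$ with $A_j = A_i$ for all $j \in W_i$. The share $\pEFS_i$ is its expectation over a uniformly random $W_i$.

\subsection{Upper Bound}
Fix any sets $W_1,\dots,W_n$, and run the construction of Section~\ref{sec:upper} on proposals attaining $\pEFS_i(W_i)$. The derivation of Eq~(\ref{eq:main}) holds for arbitrary proposals. The bundle $x_j$ now appears $Z$ times in $A^j$, so $x_j(k) \le 1/Z$ and $\sqrt{x_j(k)} \ge \sqrt{Z} \cdot x_j(k)$. Therefore
\[ u_j(Y_j) \ge \sqrt{Z/n} \cdot \pEFS_j(W_j). \]
Choosing each $W_j$ to maximize $\pEFS_j(W_j)$ gives the same guarantee for the expectation.

\subsection{Lower Bound}
We use the instance of \citet{BMSZ} with a different value of $\ell$. Let $\ell$ be the largest positive integer with $\ell(\ell+Z-1) \le nZ$, and note that $\ell \le n$. Take the $\ell$-element sets of agents as items, as in Eq~(\ref{eq:counts}), with no extra item.

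Fix $i$ and any $W_i$. Agent $i$ splits each item it likes equally among $W_i \cup \{i\}$. Of each remaining item, it gives $1/\ell$ to every agent outside $W_i$ who likes that item. The agents in $W_i \cup \{i\}$ then hold identical bundles. For any other agent $j$, the choice of $\ell$ gives
\[
u_j(A_j) = \frac{a-b}{\ell} = \frac{a}{n-1} \cdot \frac{n-\ell}{\ell} \ \ge\ \frac{a}{n-1} \cdot \frac{\ell-1}{Z} = \frac{b}{Z} = u_j(A_i).
\]
Hence $\pEFS_i(W_i) \ge a/Z$. In any allocation some agent has utility at most $t/n = a/\ell$, so $\alpha(n,\cdot) \ge \ell/Z$. For $Z=1$, this is $\lfloor \sqrt{n} \rfloor$. In general, the maximality of $\ell$ gives $(\ell+Z)^2 \ge (\ell+1)(\ell+Z) > nZ$, that is, $\ell/Z > \sqrt{n/Z} - 1$.

Finally, $\Delta/2 \le n/Z \le \Delta+1$, and a single item valued equally by all agents shows $\alpha(n,\cdot) \ge 1$. Together with the two bounds above, this gives $\alpha(n,\cdot) = \Theta(\sqrt{\Delta})$. \qed

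\section{Conclusion}
The $\sqrt{n}$ approximation to the envy-free share is achieved by an explicit rule: divide half of every item by random dictatorship, and the other half in proportion to the claims. The rule needs only the $n$ proposals and never consults the utilities again. Our bound in terms of $m$ uses the stronger constraints of the cake-cutting share, and we leave open the optimal dependence on $m$ for the envy-free share.

\begin{thebibliography}{9}

\bibitem[Alon(2009)]{Alon}
Noga Alon.
\newblock Perturbed identity matrices have high rank: Proof and applications.
\newblock {\em Combinatorics, Probability and Computing}, 18:3--15, 2009.

\bibitem[Bai et~al.(2025)]{BMSZ}
Yannan Bai, Kamesh Munagala, Yiheng Shen, and Ian Zhang.
\newblock Fair division via the cake-cutting share.
\newblock In {\em Proceedings of the AAAI Conference on Artificial Intelligence}, 2025. Full version: arXiv:2411.10434.

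\bibitem[Codenotti et~al.(2000)]{CPR}
Bruno Codenotti, Pavel Pudl\'ak, and Giovanni Resta.
\newblock Some structural properties of low-rank matrices related to computational complexity.
\newblock {\em Theoretical Computer Science}, 235:89--107, 2000.

\bibitem[Gibbard(1977)]{Gibbard}
Allan Gibbard.
\newblock Manipulation of schemes that mix voting with chance.
\newblock {\em Econometrica}, 45(3):665--681, 1977.

\bibitem[Moulin(2002)]{Moulin}
Herv\'e Moulin.
\newblock Axiomatic cost and surplus sharing.
\newblock In {\em Handbook of Social Choice and Welfare}, volume~1. Elsevier, 2002.

\bibitem[Steinhaus(1948)]{Steinhaus}
Hugo Steinhaus.
\newblock The problem of fair division.
\newblock {\em Econometrica}, 16(1):101--104, 1948.

\end{thebibliography}

\end{document}
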